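\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}

\title{A Character of the Parent Group Decides the Macroscopic Symmetry
of a Twinned Superconductor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The theory of the macroscopic symmetry of twinned YBCO is extended to
arbitrary twinning and to any one-component order parameter. All
arrangements of the twins are free of frustration if and only if the
symmetry of a single twin and the signs of the twin boundaries extend to
a character of the parent point group. This character is then the
macroscopic symmetry of the Ginzburg-Landau ground state, and it governs
Josephson tunneling. For the common kinds of mirror twinning, failure of
the condition places a $\frac12\Phi_0$ vortex on a junction of at most
four twin boundaries. The boundaries then need not determine the
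macroscopic symmetry. One and the same s-wave material with odd
boundaries is shown to have i-wave, f-wave or (for weak coupling) $d+id$
macroscopic symmetry, according to the pattern of its twins.
\end{abstract}

\section{INTRODUCTION}

Phase-sensitive Josephson experiments\cite{tsu00} often have to be
carried out on crystals which contain many twins, and their
interpretation then depends on how the order parameter passes from one
twin to the next. Walker and Luettmer-Strathmann\cite{wal96,wal96b}
described such a crystal by a macroscopic symmetry group. For the two
orthorhombic twins of YBa$_2$Cu$_3$O$_{7-x}$ (YBCO) they argued that
this group is that of a tetragonal s-wave or $d_{x^2-y^2}$ state,
according to whether the twin boundaries are even or odd under
reflection. Twin averages for the same system are studied in
\cite{wal96a,ann96}. Kivelson and Spivak\cite{kiv15} later showed that a
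composite of d-wave grains can be globally s-wave when its Josephson
couplings are unfrustrated. This article treats every parent point
group, every set of twin laws and every one-component order parameter.
It gives a necessary and sufficient condition for the absence of
frustration (Theorem 1). When the condition holds, the macroscopic group
is derived from the Ginzburg-Landau free energy, for random twin
patterns and any strength of the boundary coupling (Theorem 2). YBCO
turns out to be special in satisfying the condition for both parities.

Failure of the condition has two consequences. The first is that
$\frac12\Phi_0$ vortices occur inside the twinned crystal itself
(Theorem 3). Half-quantum flux is well known in rings of differently
oriented superconductors\cite{ges87,sig92}. It has been predicted where
a twin boundary meets a grain boundary\cite{wal96}, and in strain
textures of a two-component superconductor\cite{yua21}. Theorem 3 needs
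neither a grain boundary nor a second component. The second consequence
is that the central conclusion of \cite{wal96}, that the twin boundary
symmetry fixes the macroscopic symmetry, can fail when there are three
twin orientations (Theorem 4).

\section{MACROSCOPIC SYMMETRY OF A TWINNED CRYSTAL}

The parent structure is assumed to have point group $G$, and a reference
twin to have point group $H\subset G$. The orientation states are the
cosets $gH$. The small lattice rotations which accompany twinning are
neglected. A \emph{character} will always mean a homomorphism into
$\{\pm1\}$. The gap function of the reference twin is a multiple of a
function $\Delta_0$ with $h\Delta_0=\chi(h)\Delta_0$, where $\chi$ is a
character of $H$. (If $H$ is orthorhombic or lower, this covers every
irreducible representation.) In a twin of orientation $gH$ the gap
function is written
$$
\Delta({\bf r})=\psi({\bf r})\,g\Delta_0 ,
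$$
and $g$ is called a \emph{frame} of the twin. Changing the frame from
$g$ to $gh$ multiplies $\psi$ by $\chi(h)$. Time reversal $R$ replaces
$\psi$ by $\psi^*$.

A twin pattern is a locally finite division of the crystal into
polyhedral twins. Each twin boundary is the image, under some $g\in G$
and a translation, of one of a finite list of reference boundaries. The
$j$th reference boundary separates twins with frames $1$ and
$t_j\notin H$, so that its image separates frames $g$ and $gt_j$. All
orientations are assumed to be reachable, i.e.\ $H$ and the $t_j$
generate $G$. In zero applied field the free energy is
\begin{align}
F={}&\sum_{\rm twins}\int\Big[({\bf D}\psi)^*\!\cdot S_g{\bf D}\psi
-\tau|\psi|^2+\frac u2|\psi|^4\Big]+\int\frac{B^2}{8\pi}\nonumber\\
&+\sum_{\rm boundaries}\int\Big[\kappa_j|\psi-\epsilon_j\psi'|^2
+\gamma_j|\psi|^2+\gamma_j'|\psi'|^2\Big]. \label{F}
\end{align}
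Here ${\bf D}=\nabla-2\pi i{\bf A}/\Phi_0$, $S_g$ is the positive
stiffness tensor of the reference twin rotated by $g$, and $\tau,u>0$.
The amplitudes $\psi$ and $\psi'$ on the two sides of a boundary refer
to the frames $g$ and $gt_j$, and $\epsilon_j=\pm1$. The boundary term
is the general gradient-free quadratic form allowed by gauge and
time-reversal invariance (compare \cite{and87,wal96a}). It is assumed
that the boundaries couple the twins, $\kappa_j>0$, and do not enhance
superconductivity, $\gamma_j,\gamma_j'\ge0$. When $t_j$ is the
reflection in the boundary plane, $\epsilon_j$ is the parity used in
\cite{wal96}.

Now follow a closed path through the crystal, carrying a frame along it
and choosing $\psi$ so that each $\kappa$ term vanishes. Inside a twin
the frame may be multiplied on the right by an element $h$ of $H$, and
$\psi$ is then multiplied by $\chi(h)$. At a boundary the frame is
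multiplied by $t_j^{\pm1}$, and $\psi$ by $\epsilon_j$. On returning to
the initial frame one has a relation in $G$ and a sign,
\begin{equation}
h_0\,t_{j_1}^{\pm1}h_1\cdots t_{j_k}^{\pm1}h_k=1,\qquad
W=\prod_{i=0}^k\chi(h_i)\prod_{i=1}^k\epsilon_{j_i}. \label{W}
\end{equation}
The path is \emph{frustrated}, in the sense of Toulouse\cite{tou77}, if
$W=-1$. Suppose that it runs deep enough inside the superconductor for
the currents to be screened. The phase gradient is then
$2\pi{\bf A}/\Phi_0$ in each twin and the $\kappa$ terms vanish, so that
the enclosed flux satisfies
\begin{equation}
\exp(2\pi i\Phi/\Phi_0)=W. \label{flux}
\end{equation}

\begin{theorem}
No closed path in any twinned sample is frustrated if and only if $G$
has a character $\lambda$ such that
\begin{equation}
\lambda(h)=\chi(h)\ \ \hbox{for all }h\in H,\qquad
\lambda(t_j)=\epsilon_j\ \ \hbox{for all }j. \label{lam}
\end{equation}
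There is at most one such character.
\end{theorem}

\begin{proof}
If $\lambda$ exists, applying it to the relation in (\ref{W}) gives
$W=1$.

For the converse, note that every relation of the form (\ref{W}) occurs
in some sample. If $k=0$ there is nothing to check. Otherwise take a
thin ring made of $k$ twins, with the orientations given by the
successive partial products. Shape the ring so that it passes from each
twin to the next along the normal of the required boundary. Thus, if no
path is frustrated, every word in $H$ and the $t_j^{\pm1}$ which equals
$1$ has sign $+1$. Two words for the same $g\in G$ then have the same
sign, since one followed by the inverse of the other equals $1$. Call
this sign $\lambda(g)$. It is multiplicative and satisfies (\ref{lam}).
Uniqueness holds because $H$ and the $t_j$ generate $G$.
\end{proof}

The next step is to find the ground state of an unfrustrated pattern
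$P$. The change of sign used for this is that of Mattis\cite{mat76}, and
the convexity argument is of the kind used in \cite{bre86}. Let $V$ be
either a finite connected sample with free surfaces, or a ball in an
infinite crystal with $\psi=0$ outside it.

\begin{lemma}
Suppose that a sign $\sigma$ can be given to each framed twin so that
the substitution $\psi=\sigma f$ turns every $\kappa$ term into
$\kappa_j|f-f'|^2$. Then $F$ has a minimizer on $V$ which is unique up
to a gauge transformation. It has ${\bf A}=0$ and $f=f_V\ge0$. In an
infinite crystal $f_V$ increases to a limit $f_P$ as the ball grows, and
this limit does not depend on the center of the ball.
\end{lemma}

\begin{proof}
Where $f=|f|e^{i\theta}\ne0$, the gradient term equals
$$
\nabla|f|\cdot S_g\nabla|f|+|f|^2\,{\bf v}\cdot S_g{\bf v},\qquad
{\bf v}=\nabla\theta-2\pi{\bf A}/\Phi_0 .
$$
Also $|f-f'|\ge\big||f|-|f'|\big|$. Hence $F[f,{\bf A}]\ge F[|f|,0]$.
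Cutting $|f|$ off at $(\tau/u)^{1/2}$ does not raise $F$ either, so a
bounded nonnegative minimizer exists by weak lower semicontinuity.

Regard $F[f,0]$ as a functional of $\rho=f^2$. The gradient term is
convex (\cite{lie01}, Theorem 7.8, after a linear change of
coordinates). The term $\rho+\rho'-2\sqrt{\rho\rho'}$ is convex, the
term $u\rho^2/2$ is strictly convex, and the rest is linear. The
nonnegative minimizer $f_V$ is therefore unique.

By the strong maximum principle, $f_V$ is either positive or identically
zero in each connected piece of a twin. On a twin boundary with outward
normal $\nu$ it satisfies
$$
\nu\cdot S_g\nabla f=\kappa_j(f'-f)-\gamma_jf ,
$$
with the corresponding condition on the other side. If $f$ were positive
in a piece but zero at a point of one of its faces, the left side would
be negative there by Hopf's lemma, whereas the right side is
nonnegative. If $f$ vanishes in a piece, the condition gives $f'=0$ on
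its faces, so the neighboring pieces have $f'\equiv0$ too. Thus $f_V$ is
either zero, or positive in all twins and on all their common faces.
Equality in $F[f,{\bf A}]\ge F[|f|,0]$ requires $B=0$, so that ${\bf A}$
can be gauged away. When $f_V\ne0$ it further requires $\theta$ to be
constant in each piece and continuous across each face. This proves
uniqueness.

Finally, let $U\subset V$ be balls, and let $f_+$ and $f_-$ be the
pointwise maximum and minimum of $f_U$ and $f_V$. Then
$F[f_+]+F[f_-]\le F[f_U]+F[f_V]$. Indeed, all terms give equality except
the $\kappa$ terms, and a sum of squared differences does not increase
when both pairs of numbers are put in the same order. Since $f_-$ is
admissible for $U$ and $f_+$ for $V$, both are minimizers. Hence
$f_-=f_U$, i.e.\ $f_U\le f_V$. The bounded increasing family has a
limit. It is independent of the center because any ball lies inside a
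sufficiently large ball about any other point.
\end{proof}

The state $\psi=\sigma f_P$ is taken as the ground state of the infinite
crystal. Because $f_P$ involves no choices, it is carried along with the
pattern under translations and under $G$.

The macroscopic symmetry group of \cite{wal96} can now be defined
precisely. Consider operations made up of an element of $G$ (acting on
both the pattern and the gap function), a constant phase factor, and
possibly $R$. Such an operation is a \emph{macroscopic symmetry} if it
preserves the volume average of every bounded local function of the
pattern and the gap function. For a character $\mu$ of $G$, let $G(\mu)$
be the group of the operations ``$g$ followed by multiplication by
$\mu(g)$''. Then $G(\mu)\times R$ is the symmetry group\cite{vol85} of a
uniform state of symmetry $\mu$ in the untwinned parent.

A weak contact to an isotropic superconductor with order parameter
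$\psi_s$, on a face with normal ${\bf n}$, has the energy per unit area
$-{\rm Re}\,[\psi_s^*\psi\,c(g^{-1}{\bf n})]$. Here $c$ is real and
$c(h{\bf n})=\chi(h)c({\bf n})$. Let $C({\bf n})$ be the mean of
$\psi\,c(g^{-1}{\bf n})$ over the face and over the twin patterns.

\begin{theorem}
Suppose that (\ref{lam}) holds. Let the twin pattern be drawn from any
ensemble which is invariant under $G$ and is invariant and ergodic under
translations, and let the crystal be superconducting ($f_P\not\equiv0$).
Then, with probability one, the ground state is
$\Delta=f_P\,\lambda(g)\,g\Delta_0$, its macroscopic symmetry group is
exactly $G(\lambda)\times R$, and its volume average is
\begin{equation}
\langle\Delta\rangle=\langle f_P\rangle\,\frac1{|G|}
\sum_{g\in G}\lambda(g)\,g\Delta_0 . \label{mean}
\end{equation}
For a finite polyhedral sample whose shape is invariant under $G$, in
its ground state with $f\ge0$,
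\begin{equation}
C(g{\bf n})=\lambda(g)\,C({\bf n}). \label{jos}
\end{equation}
\end{theorem}

\begin{proof}
Take $\sigma=\lambda(g)$ in a twin with frame $g$. The function
$\lambda(g)g\Delta_0$ does not depend on the frame, since
$\lambda=\chi$ on $H$. At a boundary
$\psi-\epsilon_j\psi'=\lambda(g)(f-f')$, since $\lambda(t_j)=\epsilon_j$.
The Lemma therefore gives the ground state, which will be written
$\Delta_P$.

An element $g_0$ of $G$ changes each frame $g$ into $g_0g$ and leaves
the amplitude $\lambda(g)f$ as it was. The ground state of the pattern
$g_0P$ has instead the amplitude $\lambda(g_0g)f$. Hence
\begin{equation}
g_0\Delta_P=\lambda(g_0)\,\Delta_{g_0P}. \label{cov}
\end{equation}
Since $\Delta_P$ is carried along by translations, the pair
$(P,\Delta_P)$ is stationary and ergodic, and volume averages equal
ensemble averages. The patterns $P$ and $g_0P$ have the same
distribution, so (\ref{cov}) shows that $G(\lambda)$ consists of
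macroscopic symmetries. So does $R$, because $f_P$ is real. Any further
macroscopic symmetry could be combined with these to give a pure phase
factor different from $1$. This is impossible, because such a factor
changes the nonzero average of the local quantity $\lambda(g)\psi=f_P$.

By the $G$ invariance of the ensemble, each orientation contributes the
same share of $\langle f_P\rangle$, which gives (\ref{mean}). In the
finite sample, $g_0$ maps the face ${\bf n}$ of $P$ to the face
$g_0{\bf n}$ of $g_0P$. It preserves $f$ and $c(g^{-1}{\bf n})$ and
multiplies $\sigma$ by $\lambda(g_0)$, which gives (\ref{jos}).
\end{proof}

By (\ref{jos}), a comparison of faces on which $C\ne0$ measures
$\lambda$. By (\ref{lam}), this gives both the symmetry of a single twin
and the signs of all its boundaries. For YBCO, $G=D_{4h}$, $H=D_{2h}$
and $\chi=1$. Even boundaries give $\lambda=A_{1g}$ and odd boundaries
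give $\lambda=B_{1g}$, which are the two groups of \cite{wal96}.
Equation (\ref{mean}) then retains only the s part or only the d part of
$\Delta_0$.

This freedom of choice requires an even number of orientations. The
ratio of two different characters extending $\chi$ has a kernel of index
two which contains $H$, so that $|G|/|H|$ must be even. With three
orientations, for example, at most one assignment of boundary signs is
free of frustration.

\section{CORNERS AND CROSSINGS OF TWIN BOUNDARIES}

The rings in the proof of Theorem 1 are specially shaped samples. For
mirror twins, frustration can already be found in the simplest junctions
of a bulk crystal. In this section $G$ is generated by reflections, as
are $D_{2h}$, $D_{4h}$, $D_{6h}$ and $O_h$. The twin boundaries lie on
the lost mirror planes, which are mechanically permissible
walls\cite{sap75}. Each reflection $t\in G$ outside $H$ thus defines a
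boundary of the reference twin, with parity $\epsilon(t)$. This parity
is assumed not to depend on the side occupied by the reference twin,
which is automatic if $H$ contains the inversion $I$. For every
reflection $t\in G$ put
$$
\eta(t)=\epsilon(t)\quad(t\notin H),\qquad
\eta(t)=\chi(t)\quad(t\in H).
$$
Applying $h\in H$ to a boundary multiplies the amplitudes on both sides
by $\chi(h)$, so that $\eta(hth^{-1})=\eta(t)$.

Junctions will be built from half-planes with a common edge. Crossing a
half-plane which lies in the mirror $m$ changes the frame from $g$ to
$mg$. If $g^{-1}mg\notin H$ the half-plane is a twin boundary. Otherwise
there is no boundary, and only the frame changes. In both cases the
contribution to $W$ is $\eta(g^{-1}mg)$. Let $p$ and $q$ be distinct
reflections.

A \emph{corner} is formed by a half-plane of $q$ and a half-plane of
$p$, and exists when $pq\in H$. The frames met on going around it are
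$1,q,pq$, so $W=\eta(q)\eta(qpq)\chi(pq)$. Since $qpq$ is the conjugate
of $p$ by the element $pq$ of $H$,
\begin{equation}
W_{\rm corner}=\eta(p)\,\eta(q)\,\chi(pq). \label{corner}
\end{equation}

A \emph{crossing} is formed by the whole plane of $p$, a half-plane of
$q$, and the mirror image of this half-plane in $p$. In cyclic order the
four half-planes lie in the mirrors $q,p,pqp,p$. The frames are
$1,q,pq,p,1$, and the four signs are
$\eta(q),\eta(qpq),\eta(q),\eta(p)$. Hence
\begin{equation}
W_{\rm crossing}=\eta(p)\,\eta(qpq). \label{cross}
\end{equation}

\begin{theorem}
Under the assumptions of this section, let $H$ be of any type other than
$C_i$, $S_4$ and $S_6$. Then $\lambda$ exists if and only if no corner
and no crossing is frustrated. Thus, whenever (\ref{lam}) has no
solution, there is a straight junction of at most four twin boundaries
which carries half-integer flux when it is isolated in a large crystal.
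\end{theorem}

\begin{proof}
Necessity follows from Theorem 1. For sufficiency, three facts about a
finite reflection group are used (\cite{hum90}, Chapter 1):
\begin{itemize}
\item[(i)] It has generating reflections $s_i$ whose defining relations
are $s_i^2=(s_is_k)^{m_{ik}}=1$.
\item[(ii)] Every reflection in it is conjugate to some $s_i$.
\item[(iii)] The subgroup fixing a vector is generated by reflections.
\end{itemize}

If no crossing is frustrated, (\ref{cross}) shows that $\eta$ is
invariant under conjugation by reflections, and hence by all of $G$.
When $m_{ik}$ is odd, $s_i$ and $s_k$ are conjugate, so that
$\eta(s_i)=\eta(s_k)$. By (i), $\lambda(s_i)=\eta(s_i)$ therefore
defines a character. By (ii), $\lambda=\eta$ on all reflections. This
gives the correct parities, and gives $\lambda=\chi$ on the reflections
in $H$.

By (iii), a rotation $h\ne1$ in $H$ lies in a dihedral reflection
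subgroup of $G$, and so is a product $pq$ of two reflections. If no
corner is frustrated, (\ref{corner}) gives $\chi(h)=\lambda(h)$. Apart
from the three excluded types, every crystallographic point group is
generated by its rotations and reflections. Hence $\lambda=\chi$ on $H$.
The statement about the flux follows from (\ref{flux}).
\end{proof}

Table 1 gives the condition for some common types of twinning. To obtain
it, note that a character of $G$ is an arbitrary choice of one sign for
each conjugacy class of mirrors. There are three classes in $D_{2h}$,
$D_{4h}$ and $D_{6h}$, and two in $O_h$. The condition is that $\eta$ be
constant on each class. There is one further equation for $H=C_{2h}$ and
for $H=D_{3d}$, which are not generated by reflections. It comes from
$C_2=m_{100}m_{010}$ in the first case and from
$I=m_{100}m_{010}m_{001}$ in the second.

\begin{table}[ht]
\centering\small
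\begin{tabular}{lclc}
\hline
$G\to H$ & $|G|/|H|$ & Condition for no frustration & Cases\\
\hline
$D_{2h}\to C_{2h}$ & 2 & $\epsilon_{100}\epsilon_{010}=\chi(C_2)$
 & 8 of 16\\
$D_{4h}\to D_{2h}$ & 2 & $\chi_{100}=\chi_{010}$ & 8 of 16\\
$D_{6h}\to D_{2h}$ & 3 & $\epsilon_{30^\circ}=\chi_{90^\circ}$,\quad
 $\epsilon_{60^\circ}=\chi_{0^\circ}$ & 8 of 32\\
$O_h\to D_{4h}$ & 3 & $\chi_{100}=\chi_{001}$,\quad
 $\epsilon_{101}=\chi_{110}$ & 4 of 16\\
$O_h\to D_{3d}$ & 4 & $\epsilon_{110}=\chi_{1\bar10}$,\quad
 $\epsilon_{100}=\chi(I)$ & 4 of 16\\
$O_h\to D_{2h}$ (diagonal) & 6 &
 $\epsilon_{101}=\chi_{110}=\chi_{1\bar10}$,\quad
 $\epsilon_{100}=\chi_{001}$ & 4 of 32\\
$O_h\to D_{2h}$ (axial) & 6 & $\chi_{100}=\chi_{010}=\chi_{001}$,\quad
 $\epsilon_{110}=\epsilon_{101}=\epsilon_{011}$ & 4 of 64\\
\hline
\end{tabular}
\caption{Mirror twinning. Subscripts label mirror planes by their parent
indices or, in the hexagonal case, by their angle to the orthorhombic
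$a$ axis. The unique axis is $[001]$, or $[111]$ for $D_{3d}$. The last
column counts the unfrustrated choices of $\chi$ and the parities.}
\end{table}

In some cases frustration follows from the microscopic symmetry alone.
Consider $d_{xy}$ pairing in the tetragonal twins of a cubic crystal.
The $(101)$ and $(10\bar1)$ boundaries are equivalent under $H$, and the
product of the two reflections is the twofold rotation about $y$, for
which $\chi=-1$. By (\ref{corner}), each right-angled corner between
these boundaries carries half-integer flux, whatever their parity. In
the same crystal $d_{x^2-y^2}$ pairing is unfrustrated only for odd
boundaries. Its macroscopic symmetry is then the cubic $A_{2g}$, and is
not d-wave.

\section{HEXAGONAL CRYSTALS WITH ODD TWIN BOUNDARIES}

Now let $G=D_{6h}$, $H=D_{2h}$ and $\chi=1$, and let all the boundaries
be odd. This is the three-orientation analog of the situation found for
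YBCO in \cite{wal96}. According to Table 1 there is no $\lambda$.

The patterns below are independent of $z$ and are described in the basal
plane. The $a$ axis of a twin points along $\alpha_0=0^\circ$,
$60^\circ$ or $120^\circ$. The mirror lines have directions $\vartheta$
which are multiples of $30^\circ$. Reflection sends $\alpha_0$ to
$2\vartheta-\alpha_0$, and gives a different twin unless
$\vartheta-\alpha_0$ is a multiple of $90^\circ$.

Let $OMK$ be the triangle with $O=(0,0)$, $M=(1,0)$ and
$K=(1,1/\sqrt3)$. Its sides $OM$, $OK$ and $MK$ have directions
$0^\circ$, $30^\circ$ and $90^\circ$. The reflections in these sides
generate the plane group $p6m$, whose images of the triangle cover the
plane exactly once. Two patterns with the full hexagonal symmetry are
obtained by filling the triangle as follows and reflecting.

\emph{Pattern A.} The whole triangle has its $a$ axis at $60^\circ$. All
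three sides are then twin boundaries.

\emph{Pattern B.} Let $L$ be the foot of the perpendicular from $M$ to
$OK$. The part $OML$ has its axis at $0^\circ$, and the part $MLK$ has
its axis at $60^\circ$. The line $ML$ has direction $120^\circ$, so it
is a mirror boundary between these parts. The segments $OL$, $LK$ and
$MK$ are twin boundaries, but $OM$ is not.

\emph{Pattern C.} This pattern has trigonal symmetry. Use complex
coordinates with $\omega=e^{2\pi i/3}$, and let $T$ be the L-shaped
hexagon with successive vertices
$$
0,\quad 2,\quad 2+\omega,\quad 1+\omega,\quad 1+2\omega,\quad 2\omega .
$$
At each of the vertices $0$, $2+\omega$ and $1+2\omega$, called
\emph{centers}, two equal sides meet at $120^\circ$. The other three
angles are $60^\circ$, $240^\circ$ and $60^\circ$, with sum $360^\circ$.
Repeated $120^\circ$ rotations about the centers therefore tile the
plane, the tiles being $\omega^kT+3(m+n\omega)$ with $k=0,1,2$ and $m,n$
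integers. Give a tile of class $k$ the axis
$\alpha_k=60^\circ+120^\circ k$. The sides of $T$ with direction
$120^\circ$ border tiles with $k=1$, and those with direction $0^\circ$
border tiles with $k=2$. Every side is thus a mirror twin boundary.

Pattern C will be treated in the weak-coupling limit, with
$\gamma_j=\gamma_j'=0$ and to first order in $\kappa_j$. Each twin then
has $\psi=(\tau/u)^{1/2}e^{i\theta}$ with constant $\theta$, and
(\ref{F}) reduces, up to a constant, to the Josephson network energy
\begin{equation}
E=\sum_{\rm sides}J\cos(\theta-\theta'), \label{net}
\end{equation}
where $J>0$ is proportional to the length of the side.

\begin{theorem}
For all values of the boundary couplings for which the crystal is
superconducting, the ground states of (\ref{F}) for patterns A and B
have the macroscopic groups $G(\mu_A)\times R$ and $G(\mu_B)\times R$.
Here $\mu_A$ is the i-wave character of ${\rm Im}\,(x+iy)^6$, and
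$\mu_B$ is the odd-parity f-wave character of ${\rm Re}\,(x+iy)^3$.

For pattern C, the periodic states which minimize (\ref{net}) per unit
area are $\psi\propto\omega^{k}$ and $\psi\propto\omega^{-k}$. They
break time reversal and have the rotational symmetry of a $d\pm id$
state.
\end{theorem}

\begin{proof}
The character $\mu_A$ is $-1$ on all vertical mirrors. The character
$\mu_B$ is $+1$ on the mirrors at $0^\circ,60^\circ,120^\circ$ and $-1$
on those at $30^\circ,90^\circ,150^\circ$. Both are $+1$ on the basal
mirror. Regard them as characters of $p6m$ which are trivial on
translations.

In pattern A, put $\sigma=\mu_A(\Gamma)$ on the image of $OMK$ under
$\Gamma\in p6m$. In pattern B, put $\sigma=\mu_B(\Gamma)$ on the image
of $OML$ and $\sigma=-\mu_B(\Gamma)$ on the image of $MLK$. In both
cases $\sigma$ is constant within each twin and changes sign at each
twin boundary. The Lemma applies, and the ground state is
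$\psi=\sigma f_P$, with $f_P$ invariant under all symmetries of the
pattern. This state is real, and $g\in G$ acting about $O$ multiplies it
by $\mu_A(g)$ or $\mu_B(g)$. The value of $\sigma$ can be read off from
the surrounding pattern. The nonzero average of $\sigma\psi$ therefore
excludes pure phase factors, as in Theorem 2.

In pattern C every side ends at exactly one center, and the three sides
at a center have the same $J$. If $\theta_0,\theta_1,\theta_2$ are the
phases of the three tiles at a center, these sides contribute
$$
\frac J2\big|e^{i\theta_0}+e^{i\theta_1}+e^{i\theta_2}\big|^2
-\frac{3J}2 .
$$
As in the triangular antiferromagnet\cite{miy84}, this is smallest
precisely when the phase advances by a common step $2\pi r/3$, with
$r=\pm1$, from class $k$ to class $k+1$. The states
$\psi\propto\omega^{\pm k}$ achieve this at all centers at once, so any
periodic minimizer must do the same.

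At a vertex which is not a center, three tiles of different classes
meet, and the three sides lead to three centers. The phase is single
valued around this vertex, so $r_1+r_2+r_3\equiv0\pmod3$, which forces
$r_1=r_2=r_3$. Since the tiling is connected, $r$ is the same
everywhere. Time reversal changes the sign of $r$. A $120^\circ$
rotation about a center raises $k$ by one, and so multiplies the state
by $\omega^{\mp1}$.
\end{proof}

For pattern C the result can be seen directly in the mean gap. Let the
gap of a single twin be $s+d\cos2(\alpha-\alpha_k)$, where $\alpha$ is
the direction of the momentum. Then
$$
\langle\Delta\rangle\propto\frac13\sum_{k=0}^2\omega^{\pm k}
\big[s+d\cos2(\alpha-\alpha_k)\big]
=\frac d2\,\omega^{\pm1}e^{\mp2i\alpha}.
$$
This is a pure chiral d wave even when $d\ll s$.

In patterns A and B the mean gap vanishes, because each orientation is
preserved by a mirror on which $\mu_A$ or $\mu_B$ is $-1$. Their
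symmetry appears in the correlation between the gap function and the
pattern. This is why a singlet superconductor can have the odd-parity
group of pattern B.

\section{CONCLUSIONS}

The relation between twin boundary symmetry and macroscopic symmetry
found for YBCO holds for any twinned superconductor in which the
symmetry of a twin and the signs of its boundaries extend to a character
of the parent group. This extension is also necessary if frustration is
to be absent from all samples. When it fails, mirror twins have corners
or crossings which carry half-integer flux. The hexagonal examples show
that the twin pattern can then decide the macroscopic symmetry,
including its behavior under inversion and time reversal.

These results are for the one-component free energy (\ref{F}), and that
for pattern C is for its weak-coupling limit. They do not cover
boundaries which themselves break time reversal\cite{sig96,wan26}. The
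twin pattern has been treated as given. Junctions of twin boundaries
generally carry disclinations\cite{cur01}, and their abundance in a
particular material is a question of elasticity which has not been
considered here.

\end{document}
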